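\documentclass[10pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{mathtools}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\acton}{\curvearrowright}

\title[Nuclearity of \'etale groupoid crossed products]{A short proof of the characterization of nuclear \'etale groupoid crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55 (Primary), 22A22 (Secondary).}
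\keywords{$C^*$-algebras, groupoid actions, amenability, nuclearity}

\begin{document}

\begin{abstract}
Kranz proved that the reduced crossed product of a separable $C^*$-algebra by a second countable, Hausdorff, \'etale groupoid is nuclear exactly when the algebra is nuclear and the action is measurewise amenable. We give a short proof of this theorem, in which both implications come from compressing one regular representation. It requires no tensor products of bundles, no point realization of actions on commutative von Neumann algebras, and no results on amenable measured groupoids.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Nuclearity of a crossed product is closely tied to amenability of the underlying dynamics. Anantharaman-Delaroche made this precise for actions of discrete groups on $C^*$-algebras \cite{AD79,AD87}, and the case of an \'etale groupoid acting on its unit space is part of her work with Renault \cite{ADR}. Takeishi \cite{Tak14} and LaLonde \cite{LaL} then obtained nuclearity for Fell bundles over, and actions of, amenable groupoids. Kranz introduced measurewise amenability for groupoid actions on $C^*$-algebras and proved the following characterization.

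\begin{thmintro}[{\cite[Thm.~4.13]{Kra}}]\label{thm:main}
Let $G$ be a second countable, Hausdorff, \'etale groupoid, $A$ a separable $C^*$-algebra and $\alpha\colon G\acton A$ an action. The following are equivalent:
\begin{enumerate}
\item $A\rtimes_r G$ is nuclear.
\item $A$ is nuclear and $\alpha$ is measurewise amenable.
\end{enumerate}
\end{thmintro}

Buss and Mart\'inez \cite{BM} later derived nuclearity from an approximation property in much greater generality, without using disintegration. Their hypothesis is not measurewise amenability, and we know of no proof of Theorem \ref{thm:main} other than the original one.

The purpose of this note is to give a simpler proof. We keep the outline of \cite{Kra}, which goes back to \cite{AD87}, and replace the two long parts of the argument.

\begin{enumerate}
\item To prove nuclearity, \cite{Kra} follows \cite{LaL}. It constructs maximal and minimal tensor products of a bundle with a $C^*$-algebra $C$, identifies their cross-sectional algebras, shows that amenability passes to them, and applies a weak containment theorem. We leave $C$ in the commutant of a covariant representation. A cyclicity argument shows that the associated regular representation is continuous for the minimal norm (Lemma \ref{lem:min}), and one compression finishes the proof.
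\item To prove amenability, \cite{Kra} produces an invariant mean, realizes the action on the center on a locally compact $G$-space, and then invokes the equivalence of several definitions of amenability for measured groupoids from \cite{ADR}. We observe that on any finite partition, a mean agrees \emph{exactly} with an explicit normal mean (Lemma \ref{lem:interpolation}). Day's convexity argument then gives the required functions directly.
\end{enumerate}

Several ingredients are borrowed. Compressing a regular representation by almost invariant functions is the usual route to weak containment \cite{Exe,SW,Kra}. Comparing tensor norms through a conditional expectation is also a familiar device; see for instance \cite{HNSY}. The passage from injectivity to an invariant mean is that of \cite{AD79} and \cite[Prop.~4.8]{Kra}. Approximation of means by normal means appears in various forms in \cite{AD87,ADR,BC}, and the convexity argument is due to Day \cite{Day}.

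Apart from basic facts on crossed products, direct integrals and tensor products, we quote two results, Theorems \ref{thm:EL} and \ref{thm:Renault}. The original proof uses both as well. No result of \cite{Kra} or \cite{ADR} is used, nor is Connes' theorem that injectivity implies semidiscreteness.

\section{Preliminaries}

\subsection{Notation}
We write $\mathcal L(H)$ for the bounded operators on a Hilbert space $H$. Commuting representations $\pi$ of $B$ and $\rho$ of $C$ give a representation $\pi\times\rho$ of $B\otimes_{\max}C$. Every non-degenerate representation of $B\otimes_{\max}C$ has this form, with $\pi$ and $\rho$ non-degenerate. The algebra $B$ is \emph{nuclear} if $B\otimes_{\max}C=B\otimes_{\min}C$ for every $C$. It suffices to test separable $C$: an element of $B\odot C$ lies in $B\odot C_1$ for a separable subalgebra $C_1$, and passing to $C_1$ preserves its minimal norm and can only increase its maximal norm. Completely positive contractions can be tensored with $\id_C$ for either norm \cite[Thm.~3.5.3]{BO}.

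\begin{thm}[{\cite[Thm.~6.4]{EL}, see also \cite[Sec.~9.3]{BO}}]\label{thm:EL}
If $\Lambda$ is a non-degenerate representation of a nuclear $C^*$-algebra $B$ on $K$, then there is a conditional expectation $\mathcal L(K)\to\Lambda(B)''$, that is, a unital completely positive $\Lambda(B)''$-bimodule map.
\end{thm}

\begin{conv}
We fix $G$, $A$ and $\alpha$ as in Theorem \ref{thm:main} and write $X=G^{(0)}$ and $G^x=r^{-1}(x)$. A \emph{bisection} is an open subset of $G$ on which $r$ and $s$ are injective. We fix a sequence $(S_n)_{n\in\N}$ of bisections covering $G$.
\end{conv}

\subsection{Crossed products}
Our reference for this subsection and the next is \cite{MW}. We have $A=C_0(X,\mathscr A)$ for an upper semicontinuous $C^*$-bundle $\mathscr A$, and $\alpha$ is a continuous, multiplicative family of isomorphisms $\alpha_g\colon\mathscr A_{s(g)}\to\mathscr A_{r(g)}$. The full crossed product $A\rtimes G$ is the universal completion of $C_c(G,r^*\mathscr A)$ with the operations
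\[f_1*f_2(g)=\sum_{h\in G^{r(g)}}f_1(h)\alpha_h(f_2(h^{-1}g)),\qquad f^*(g)=\alpha_g(f(g^{-1})^*).\]
Its quotient $A\rtimes_rG$ is defined by left convolution on the Hilbert $A$-module with inner product $(f_1^**f_2)|_X$. Compression to the direct summand $A$ of this module gives a conditional expectation
\[E\colon A\rtimes_rG\to A,\qquad E(f)=f|_X.\]

For a bisection $S$, let $A_S$ be the set of $b\in A$ with compact support contained in $r(S)$. For $b\in A_S$, let $b\delta_S$ be the section equal to $b\circ r$ on $S$ and to zero elsewhere. By a partition of unity, these sections span $C_c(G,r^*\mathscr A)$.

\subsection{Covariant representations}
A Radon measure $\mu$ on $X$ defines a measure $\nu=\int_X\sum_{g\in G^x}\delta_g\,d\mu(x)$ on $G$. One calls $\mu$ \emph{quasi-invariant} if $\nu$ is equivalent to its image $\nu^{-1}$ under inversion. The derivative $\Delta=d\nu/d\nu^{-1}$ can then be taken to be a Borel homomorphism. Pointwise formulas below are understood almost everywhere.

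A \emph{covariant representation} $(\mu,\mathscr H,\pi,U)$ consists of a quasi-invariant measure $\mu$, a Borel bundle $\mathscr H$ of separable Hilbert spaces over $X$, a non-degenerate $C_0(X)$-linear representation $\pi=\int_X^\oplus\pi_x\,d\mu(x)$ of $A$ on $H=L^2(X,\mathscr H,\mu)$, and a Borel homomorphism $g\mapsto U_g$ into the unitaries $\mathscr H_{s(g)}\to\mathscr H_{r(g)}$, such that $\pi_{r(g)}\circ\alpha_g=\Ad(U_g)\circ\pi_{s(g)}$.

For a Borel set $Y\subseteq X$, let $p_Y\in\mathcal L(H)$ be multiplication by its indicator function. For a bisection $S$, put
\[(u_S\xi)(r(g))=\Delta(g)^{-1/2}U_g\xi(s(g)),\qquad \xi\in H,\ g\in S,\]
and $u_S\xi=0$ outside $r(S)$. These operators satisfy
\[u_Su_T=u_{ST},\qquad u_S^*=u_{S^{-1}},\qquad u_Su_S^*=p_{r(S)}.\]
The \emph{integrated form} is the non-degenerate representation $L$ of $A\rtimes G$ on $H$ with
\[L(b\delta_S)=\pi(b)u_S,\qquad b\in A_S.\]
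Since $p_{r(S)}$ lies in the strong closure of $\pi(A_S)$, the algebra $L(A\rtimes G)''$ contains every $u_S$. It also contains $\pi(A)$.

\begin{thm}[{\cite{Ren}, \cite[Thm.~7.12]{MW}}]\label{thm:Renault}
Up to unitary equivalence, the non-degenerate representations of $A\rtimes G$ on separable Hilbert spaces are the integrated forms of covariant representations.
\end{thm}

\subsection{Measurewise amenability}
Given a covariant representation, let $Z$ be the center of $M=\pi(A)''$ and let $Z_x$ be the center of $\pi_x(\mathscr A_x)''$. Then $Z$ contains the diagonal operators, so that every operator in $Z'$ is decomposable, and $Z=\int_X^\oplus Z_x\,d\mu(x)$; see \cite[Ch.~IV.8]{Tak79}. We also write $\alpha_g$ for the isomorphism $\Ad(U_g)\colon Z_{s(g)}\to Z_{r(g)}$.

Let $D$ be the commutative von Neumann algebra of $\nu$-essentially bounded measurable sections $h\mapsto d(h)\in Z_{r(h)}$ over $G$. We regard $Z$ as a subalgebra of $D$ via $z\mapsto z\circ r$. Call $d\in D$ \emph{summable} if the strong sums $\sum_{h\in G^x}|d(h)|$ exist and are essentially bounded in $x$. In that case we define $\Sigma(d)\in Z$ by
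\[\Sigma(d)(x)=\sum_{h\in G^x}d(h).\]
The summable elements form an ideal, on which $\Sigma$ is positive and $Z$-linear. Let $D_2$ be the space of $a\in D$ with $a^*a$ summable, and put $\langle a,a'\rangle=\Sigma(a^*a')$ for $a,a'\in D_2$.

\begin{defn}[{\cite[Defs.~4.1 and 4.9]{Kra}}]\label{def:amenable}
We call a covariant representation \emph{amenable} if there is a sequence $(a_i)$ in $D_2$ such that
\begin{enumerate}
\item $\sup_i\|\langle a_i,a_i\rangle\|<\infty$;
\item the sections $\tilde a_i(g)=\sum_{h\in G^{r(g)}}a_i(h)^*\alpha_g(a_i(g^{-1}h))$ converge to $1$ in the weak-$*$ topology of $D$.
\end{enumerate}
The action $\alpha$ is \emph{measurewise amenable} if all its covariant representations are amenable.
\end{defn}

A bisection $S$ acts on $D$ by the $*$-endomorphism
\[(S\cdot d)(h)=\alpha_g(d(g^{-1}h)),\qquad g\in S,\ h\in G^{r(g)},\]
where $(S\cdot d)(h)=0$ if $r(h)\notin r(S)$. For $z\in Z$ we have $S\cdot z=u_Szu_S^*$. Moreover,
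\begin{equation}\label{eq:action}
S\cdot 1=p_{r(S)},\qquad S\cdot(S^{-1}\cdot d)=p_{r(S)}d,\qquad \Sigma(S\cdot d)=S\cdot\Sigma(d),
\end{equation}
the last identity for summable $d$.

For $g\in S$ we have $\tilde a_i(g)=\langle a_i,S\cdot a_i\rangle(r(g))$, and $r$ identifies $(S,\nu)$ with $(r(S),\mu)$. Under condition (1), the $\tilde a_i$ are uniformly bounded by the Cauchy--Schwarz inequality. Condition (2) is then equivalent to
\begin{equation}\label{eq:amenable}
\langle a_i,S\cdot a_i\rangle\longrightarrow p_{r(S)}\quad\text{weak-$*$ in }Z
\end{equation}
for all bisections $S$, and it is enough to check this for the cover $(S_n)$.

\section{The regular representation}\label{sec:regular}

In this section we fix a covariant representation $(\mu,\mathscr H,\pi,U)$. We obtain a second one on the bundle with fibers $\ell^2(G^x,\mathscr H_x)$ by letting $\pi_x$ act coordinatewise and letting $g$ act by $\eta\mapsto U_g\eta(g^{-1}\,\cdot\,)$. Its Hilbert space is $K=L^2(G,r^*\mathscr H,\nu)$. We denote its integrated form by $\Lambda$ and its partial isometries by $v_S$. Thus
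\[(v_S\eta)(h)=\Delta(g)^{-1/2}U_g\eta(g^{-1}h),\qquad g\in S,\ h\in G^{r(g)}.\]

A decomposable operator $t$ on $H$ acts on $K$ by $(\iota(t)\eta)(h)=t_{r(h)}\eta(h)$. The map $\iota$ is a normal unital $*$-homomorphism, and
\[\Lambda(b\delta_S)=\iota(\pi(b))v_S,\qquad b\in A_S.\]
Hence $N=\Lambda(A\rtimes G)''$ contains $\iota(M)$ and every $v_S$. The algebra $D$ acts on $K$ by multiplication. It commutes with $\iota(M)$, and $z\in Z\subseteq D$ acts as $\iota(z)$. The formula for $v_S$ gives
\begin{equation}\label{eq:covariance}
v_S\iota(t)=\iota(u_Stu_S^*)v_S,\qquad v_Sdv_S^*=S\cdot d\quad(d\in D).
\end{equation}

For $a\in D_2$, define
\[V_a\colon H\to K,\qquad (V_a\xi)(h)=a(h)\xi(r(h)).\]
Let $\chi_S\in D_2$ be the indicator function of a bisection $S$. We write $V=V_{\chi_X}$ for the isometry that extends sections from $X$ to $G$ by zero.

\begin{lem}\label{lem:compress}
Let $a,a'\in D_2$, let $t\in Z'$ and let $S$ be a bisection.
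\begin{enumerate}
\item $V_a^*V_{a'}=\langle a,a'\rangle$, $\ \iota(t)V_a=V_at$ and $V_a^*\iota(t)=tV_a^*$.
\item $V_a^*v_SV_a=\langle a,S\cdot a\rangle u_S$.
\item $V^*v_SV=p_{S\cap X}$, and $V^*\Lambda(f)V=\pi(E(f))$ for $f\in C_c(G,r^*\mathscr A)$.
\item The set $\Lambda(A\rtimes G)VH$ spans a dense subspace of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $(V_a^*\eta)(x)=\sum_{h\in G^x}a(h)^*\eta(h)$ and because $t_x$ commutes with $Z_x$. For $g\in S$ and $h\in G^{r(g)}$ we have
\[(v_SV_a\xi)(h)=\Delta(g)^{-1/2}U_ga(g^{-1}h)\xi(s(g))=(S\cdot a)(h)\,(u_S\xi)(r(h)).\]
So $v_SV_a=V_{S\cdot a}u_S$, and (2) follows. Since $S\cdot\chi_X=\chi_S$, we get $V^*v_SV=p_{S\cap X}u_S=p_{S\cap X}$. Hence $V^*\Lambda(b\delta_S)V=\pi(b)p_{S\cap X}=\pi(E(b\delta_S))$, proving (3). Finally, the closed span in (4) is $N$-invariant and contains $VH$. It therefore contains $v_SVH=V_{\chi_S}u_SH=\chi_SK$ for every $S$.
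\end{proof}

For a $C^*$-algebra $C$, consider the canonical surjection
\[q_C\colon(A\rtimes G)\otimes_{\max}C\to(A\rtimes_rG)\otimes_{\min}C.\]

\begin{lem}\label{lem:min}
Suppose that $A\otimes_{\max}C=A\otimes_{\min}C$, and let $\rho$ be a non-degenerate representation of $C$ on $H$ that commutes with $L$. Then $\rho(C)\subseteq Z'$, the representation $\iota\circ\rho$ commutes with $\Lambda$, and $\sigma=\Lambda\times(\iota\circ\rho)$ vanishes on $\ker q_C$.

In particular, taking $C=\C$, the representation $\Lambda$ factors through $A\rtimes_rG$.
\end{lem}

\begin{proof}
Each $\rho(c)$ commutes with $M$ and with every $u_S$. So it lies in $Z'$, and $\iota(\rho(c))$ commutes with $\iota(M)$ and, by \eqref{eq:covariance}, with every $v_S$. Thus $\sigma$ is defined.

By assumption, $\pi\times\rho$ is a representation of $A\otimes_{\min}C$. Checking on elementary tensors with Lemma \ref{lem:compress}(1) and (3), we obtain
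\[V^*\sigma(\,\cdot\,)V=(\pi\times\rho)\circ(E\otimes_{\min}\id_C)\circ q_C.\]
For $y\in\ker q_C$ and $w\in(A\rtimes G)\otimes_{\max}C$, this gives $V^*\sigma(w^*y^*yw)V=0$, that is, $\sigma(y)\sigma(w)V=0$. The vectors $\sigma(f\otimes c)V\xi=\Lambda(f)V\rho(c)\xi$ span a dense subspace of $K$ by Lemma \ref{lem:compress}(4). Hence $\sigma(y)=0$.
\end{proof}

\section{Invariant means}

We keep the covariant representation of Section \ref{sec:regular}.

\begin{defn}
A \emph{mean} is a unital, positive, $Z$-linear map $P\colon D\to Z$. It is \emph{invariant} if $P(S\cdot d)=S\cdot P(d)$ for all $d\in D$ and all bisections $S$.
\end{defn}

\begin{prop}\label{prop:mean}
If there is an invariant mean, then the covariant representation is amenable.
\end{prop}

Let $\mathcal R$ be the convex set of positive summable $f\in D$ with $\Sigma(f)=1$. Each $f\in\mathcal R$ gives a normal mean
\[P_f(d)=\Sigma(fd)=V_{f^{1/2}}^*\,d\,V_{f^{1/2}}.\]
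The proposition rests on the fact that these means approximate all others.

\begin{lem}\label{lem:interpolation}
Let $P$ be a mean and let $e_1,\dots,e_k\in D$ be projections with sum $1$. Then there is $f\in\mathcal R$ with $P_f(e_j)=P(e_j)$ for all $j$. Consequently, there is a net $(f_\gamma)$ in $\mathcal R$ such that $\|P_{f_\gamma}(d)-P(d)\|\to0$ for every $d\in D$.
\end{lem}

\begin{proof}
For $h\in G$, let $n(h)$ be the least $n$ with $h\in S_n$. This function is Borel and injective on each $G^x$. Define projections $e_j'\leq e_j$ in $D$ by the finite products
\[e_j'(h)=e_j(h)\prod_{g\in G^{r(h)},\ n(g)<n(h)}(1-e_j(g)).\]
The projections $e_j'(h)$, $h\in G^x$, are mutually orthogonal with sum $\bigvee_{h\in G^x}e_j(h)$. So $z_j=\Sigma(e_j')$ is a projection in $Z$ with $z_je_j=e_j$. Put
\[f=\sum_{j=1}^kP(e_j)\,e_j'.\]
Then $f$ is positive and summable, and
\[\Sigma(fe_j)=P(e_j)z_j=P(z_je_j)=P(e_j).\]
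Summing over $j$ gives $\Sigma(f)=1$, which proves the first assertion.

Since $D$ is commutative, its finite partitions of unity by projections are directed by refinement, and their linear spans have norm dense union. Means are contractive, so the second assertion follows by choosing one $f$ for each partition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Let $P$ be an invariant mean and let $(f_\gamma)$ be as in Lemma \ref{lem:interpolation}. As $H$ is separable, $Z$ has a faithful normal state $\tau$ (the case $H=0$ is trivial). For $f\in\mathcal R$ and a bisection $S$, define a functional on $D$ by
\[\omega_{S,f}(d)=\tau\big(\Sigma((p_{r(S)}f-S\cdot f)\,d)\big)=\tau\big(p_{r(S)}P_f(d)-S\cdot P_f(S^{-1}\cdot d)\big).\]
The two expressions agree by \eqref{eq:action}. This functional is normal and depends affinely on $f$. Invariance of $P$ gives $S\cdot P(S^{-1}\cdot d)=p_{r(S)}P(d)$, so $\omega_{S,f_\gamma}\to0$ weakly in the predual $D_*$.

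Thus for each $i\geq1$, the convex set
\[\{(\omega_{S_n,f})_{n\leq i}\mid f\in\mathcal R\}\subseteq\bigoplus_{n\leq i}D_*\]
has $0$ in its weak closure, and hence in its norm closure. Choose $f_i\in\mathcal R$ with $\|\omega_{S_n,f_i}\|<1/i$ for all $n\leq i$, and put $a_i=f_i^{1/2}$. Then $\langle a_i,a_i\rangle=1$.

Fix $S=S_n$ and write $p=p_{r(S)}$. We have $\Sigma(pf_i)=\Sigma(S\cdot f_i)=p$. The scalar inequality $(\sqrt x-\sqrt y)^2\leq|x-y|$ therefore yields
\[0\leq 2\big(p-\langle a_i,S\cdot a_i\rangle\big)=\Sigma\big((pa_i-S\cdot a_i)^2\big)\leq\Sigma\big(|pf_i-S\cdot f_i|\big).\]
Applying $\tau$ to the right-hand side gives the value of $\omega_{S,f_i}$ at the sign of $pf_i-S\cdot f_i$, which is less than $1/i$ for $i\geq n$. So $(p-\langle a_i,S\cdot a_i\rangle)_i$ is a bounded positive sequence on which the faithful normal state $\tau$ tends to zero. It therefore converges to zero weak-$*$, which is \eqref{eq:amenable}.
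\end{proof}

\section{Nuclearity of crossed products}

\subsection{From amenability to nuclearity}

\begin{prop}\label{prop:nuclear}
Suppose that $\alpha$ is measurewise amenable, and let $C$ be a separable $C^*$-algebra with $A\otimes_{\max}C=A\otimes_{\min}C$. Then $q_C$ is injective.
\end{prop}

\begin{proof}
Take a faithful non-degenerate representation $L\times\rho$ of $(A\rtimes G)\otimes_{\max}C$ on a separable Hilbert space. By Theorem \ref{thm:Renault}, we may assume that $L$ is the integrated form of a covariant representation. Let $(a_i)$ be as in Definition \ref{def:amenable} and let $\sigma$ be as in Lemma \ref{lem:min}. For $b\in A_S$ and $c\in C$, Lemma \ref{lem:compress} and \eqref{eq:amenable} give
\[V_{a_i}^*\,\sigma(b\delta_S\otimes c)\,V_{a_i}=\pi(b)\langle a_i,S\cdot a_i\rangle u_S\,\rho(c)\longrightarrow L(b\delta_S)\rho(c)\]
in the weak operator topology. The norms $\|V_{a_i}\|^2=\|\langle a_i,a_i\rangle\|$ are bounded, so $V_{a_i}^*\sigma(y)V_{a_i}\to(L\times\rho)(y)$ weakly for every $y\in(A\rtimes G)\otimes_{\max}C$. Since $\sigma$ vanishes on $\ker q_C$, so does the faithful representation $L\times\rho$.
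\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, $(2)\Rightarrow(1)$]
For separable $C$, the injective map $q_C$ is the composition of the surjections
\[(A\rtimes G)\otimes_{\max}C\to(A\rtimes_rG)\otimes_{\max}C\to(A\rtimes_rG)\otimes_{\min}C.\]
So the second of them is injective, and $A\rtimes_rG$ is nuclear.
\end{proof}

\begin{rem}
For $C=\C$, Proposition \ref{prop:nuclear} says that $A\rtimes G=A\rtimes_rG$ for every measurewise amenable action, whether or not $A$ is nuclear. This recovers \cite[Thm.~4.12]{Kra}.
\end{rem}

\subsection{From nuclearity to amenability}

\begin{proof}[Proof of Theorem \ref{thm:main}, $(1)\Rightarrow(2)$]
For any $C$, the map $E\otimes_{\max}\id_C$ is a left inverse of $A\otimes_{\max}C\to(A\rtimes_rG)\otimes_{\max}C$. So $A\otimes_{\max}C$ embeds in $(A\rtimes_rG)\otimes_{\min}C$, and $A$ is nuclear.

Now fix a covariant representation and use the notation of Section \ref{sec:regular}. By Lemma \ref{lem:min}, $\Lambda$ factors through the nuclear algebra $A\rtimes_rG$. Theorem \ref{thm:EL} therefore provides a conditional expectation $Q\colon\mathcal L(K)\to N$. Put
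\[P(d)=V^*Q(d)V,\qquad d\in D.\]
By Proposition \ref{prop:mean}, it suffices to show that $P$ is an invariant mean.

The map $P$ is unital and positive. It takes values in $M$, because $V^*NV\subseteq M$ by Lemma \ref{lem:compress}(3). For $m\in M$, the operator $\iota(m)$ lies in $N$ and commutes with $D$, so
\[mP(d)=V^*Q(\iota(m)d)V=V^*Q(d\iota(m))V=P(d)m.\]
Hence $P(d)\in Z$. For $m\in Z$, the first equality says that $P$ is $Z$-linear. Thus $P$ is a mean.

For invariance, we claim that
\begin{equation}\label{eq:equivariant}
V^*v_Syv_S^*V=u_SV^*yVu_S^*,\qquad y\in N.
\end{equation}
Both sides are normal in $y$, so we may assume that $y=\iota(m)v_T$ with $m\in M$ and $T$ a bisection. Then $v_Syv_S^*=\iota(u_Smu_S^*)v_{STS^{-1}}$ by \eqref{eq:covariance}. Since $S$ is a bisection, $STS^{-1}\cap X=S(T\cap X)S^{-1}$. By Lemma \ref{lem:compress}(1) and (3), both sides of \eqref{eq:equivariant} therefore equal $u_S\,m\,p_{T\cap X}\,u_S^*$. Finally, $v_S\in N$, so \eqref{eq:covariance} and \eqref{eq:equivariant} give
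\[P(S\cdot d)=V^*v_SQ(d)v_S^*V=u_SP(d)u_S^*=S\cdot P(d).\qedhere\]
\end{proof}

\end{document}
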